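\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}
\newtheorem{pp}[thmm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\h}{\mathfrak h}
\newcommand{\mm}{V^{\natural}}
\newcommand{\cm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\cg}{\mathcal G}
\newcommand{\cp}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tZ}{\widetilde Z}

\begin{document}

\begin{center}
{\Large\bf Highest weight vectors and Moonshine\\ of higher weight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every cusp form of level 1 is the 1-point function of a Monster-invariant highest weight vector in the Moonshine module, as conjectured by Dong and Mason. We also determine the 1-point functions of highest weight vectors in every holomorphic vertex operator algebra with $c\le 24$ and $V_1\neq0$, and, in all large weights, in every holomorphic vertex operator algebra of Lie rank at least 3. The restriction to large weights is necessary: the general conjecture of Dong, Mason and Nagatomo fails for $c=40$. The second conjecture of Dong and Mason, on equivariant cusp forms, is shown to be false.
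\end{abstract}

\section{Introduction}

Let $V=\bigoplus_nV_n$ be a vertex operator algebra (VOA) of central charge $c$. For $v\in V$ with zero mode $o(v)$, and an automorphism $g$ of $V$, set
\begin{equation}
Z(v,g)=\tr|_V\,o(v)\,g\,q^{L(0)-c/24},\qquad Z(v)=Z(v,1),
\end{equation}
where $q=e^{2\pi i\tau}$. Let $\cp_k=\cp_k(V)$ be the space of highest weight vectors of weight $k$ for the Virasoro algebra $Vir$. The 1-point functions of the descendants of $v\in\cp_k$ are obtained from $Z(v)$ by applying differential operators, so the spaces $Z(\cp_k)$ are the primitive data. Our purpose is to determine them.

By a {\em holomorphic} VOA we mean a simple, rational, $C_2$-cofinite VOA $V=\C\one\oplus V_1\oplus\cdots\neq\C\one$ whose only irreducible module is $V$. Then $c$ is a positive multiple of 8 and $V_1$ is a reductive Lie algebra. The rank of $V_1$ is called the {\em Lie rank} of $V$.

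Let $\cm=\bigoplus\cm_k$ be the ring of holomorphic modular forms of level 1, let $\cs_k\subset\cm_k$ be the cusp forms, and let $\Delta=\eta^{24}$. The Eisenstein series $E_{2l}=-B_{2l}/(2l)!+\cdots$ are normalized as in [DM1], and $\partial=q\frac{d}{dq}+kE_2$ in weight $k$. This is a derivation, and $\partial\eta=0$. For $m\geq0$ put
\begin{equation}
\cg_k(m)=\eta^{24m-c}\,\cm_{k+c/2-12m},\qquad \cg=\bigoplus_k\cg_k(0).
\end{equation}
We say that $f\in\cg$ has {\em order} $m$ if its leading term is a non-zero multiple of $q^{m-c/24}$. Thus $\cg_k(m)$ consists of the forms in $\cg_k(0)$ of order at least $m$. A {\em $\partial$-module} is a subspace of $\cg$ stable under $\cm$ and $\partial$.

If $V$ is holomorphic, Zhu's theorem [Z], [DLM] gives $Z(\cp_k)\subset\cg_k(0)$. Since $o(v)\one=0$ when $v$ has positive weight, we have
\begin{equation}\label{upper}
Z(\cp_k)\subset\cg_k(1)\qquad(k>0).
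\end{equation}
For the Moonshine module $\mm$ the weight 1 space vanishes, and so $Z(\cp_k)\subset\cg_k(2)=\cs_k$.

Dong and Mason [DM1] determined the space of all 1-point functions of $\mm$. The main step is to realize $\Delta$ by a highest weight vector; the other cusp forms are then realized by its descendants. They made two conjectures, in which $\M$ denotes the Monster.

\medskip
(A) Every $f\in\cs_k$ equals $Z(v)$ for some $\M$-invariant $v\in\cp_k(\mm)$.

(B) If $v\in\mm$ and $Z(v)$ is a cusp form, then $Z(v,g)$ is a cusp form for all $g\in\M$.

\medskip\noindent
By [DM1] and work of Hurley [H1], (A) holds for $k=12,16,18,20,22,26$. These are the weights in which $\dim\cs_k=1$. We prove it in all weights.

\begin{thmm}\label{t1}
For every $k>0$, the 1-point functions of the $\M$-invariant highest weight vectors of weight $k$ in $\mm$ are precisely the cusp forms of weight $k$ and level 1.
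\end{thmm}

The main theorem of [DM1] is recovered by adjoining the traces of the vectors $L[-2]^j\one$, which have a pole at infinity (loc.\ cit., Proposition 3.1).

Dong, Mason and Nagatomo [DMN] later conjectured that in {\em any} holomorphic VOA each cusp form, with the appropriate character, is the trace of a highest weight vector. They proved this for the lattice theory $V_{E_8}$, using a theorem of Waldspurger [W]. Hurley [H2] found all 1-point functions when $c\leq24$ and $V_1\ne0$, by means of a highest weight vector of weight 4 and its descendants. Since $\cg_k(1)$ contains all the cusp forms in $\cg_k(0)$, our next result includes the conjecture of [DMN] for these algebras.

\begin{thmm}\label{t2}
Let $V$ be holomorphic with $c\leq24$ and $V_1\neq0$. Then $Z(\cp_k)=\cg_k(1)$ for every $k>0$.
\end{thmm}

For general $c$ the conjecture has to be amended.

\begin{thmm}\label{t3}
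(a) Let $V$ be holomorphic, of any central charge and of Lie rank at least 3. Then $Z(\cp_k)=\cg_k(1)$ for all sufficiently large $k$.

(b) Let $V=V_{E_8}^{\otimes n}$. If $0<k<2n$ and $k\equiv-4n\pmod{12}$, then the cusp form $\eta^{2k}$ lies in $\cg_k(1)$ but is not a 1-point function of $V$. In particular, $\eta^8$ does not occur for $n=5$, and $\Delta$ does not occur for $n=9$.
\end{thmm}

So the conjecture of [DMN] is false as stated, and the threshold in (a) cannot be independent of $c$. We have not been able to remove the hypothesis on the Lie rank. Apart from $\mm$, holomorphic VOAs of Lie rank at most 2 are not treated here.

The existence statements rest on one construction. Let $\h\subset V_1$ be a Cartan subalgebra. Identify it with its dual by the non-degenerate form given by $h(1)h'=\la h,h'\ra\one$. Let $V^\mu$ be the subspace on which each $h(0)$ acts as $\la h,\mu\ra$, and call $\mu$ a {\em charge} of $V_n$ if $V^\mu_n\ne0$. For a homogeneous harmonic polynomial $p$ on $\h$ set
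\begin{equation}
\theta_p=\sum_{n,\mu}p(\mu)\dim V_n^\mu\;q^{n-c/24}.
\end{equation}

\begin{pp}\label{p4}
Let $V$ be holomorphic of Lie rank at least 3, and let $p$ have degree $N\geq1$. If $k\leq2N$, then every form of weight $k$ in the $\partial$-module generated by $\theta_p$ lies in $Z(\cp_k)$.
\end{pp}

For lattice theories the case $k=N$ is Theorem 3 of [DMN]. The new point is that, for $N$ further levels, the traces of all descendants are again traces of highest weight vectors. This range turns out to be just long enough. The proof uses the modes of an isotropic element of $\h$ to turn other vectors into highest weight vectors, an idea modeled on the DDF operators of string theory [DDF].

Finally, (B) fails even for the invariant vector which realizes $\Delta$.

\begin{thmm}\label{t5}
Let $v\in\cp_{12}(\mm)$ be $\M$-invariant with $Z(v)=\Delta$. If $g\in\M$ is an involution, then $Z(v,g)$ is not a cusp form.
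\end{thmm}

Proposition \ref{p4} is proved in Section 2. In Section 3 we bound the weight from which a $\partial$-module contains every admissible form, and Theorem \ref{t1} is deduced in Section 4. Section 5 supplies the traces of small order which the functions $\theta_p$ may miss. Theorems \ref{t2} and \ref{t3} are proved in Section 6, and Theorem \ref{t5} in Section 7.

\section{Proof of Proposition \ref{p4}}

We use Zhu's square bracket VOA structure on $V$, with grading $V=\bigoplus V_{[k]}$. It has the same highest weight vectors as the original one, and $Z(V_{[k]})\subset\cg_k(0)$. For homogeneous $x\in V$ we have ([Z], [DM1, Section 2])
\begin{equation}\label{vir}
Z(L[-1]x)=0,\qquad Z(L[-2]x)=\partial Z(x)+\sum_{l\geq2}E_{2l}\,Z(L[2l-2]x).
\end{equation}
For $x\in V^0$ let $Z_\mu(x)$ be the contribution of the $V^0$-module $V^\mu$ to $Z(x)$. For $h\in\h$ and $r\geq1$, Zhu's recursion reads ([DMN, Corollary 2.2.2])
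\begin{equation}\label{heis}
\begin{split}
Z_\mu(h[-r]x)={}&\delta_{r,1}\la h,\mu\ra Z_\mu(x)\\
&+(-1)^{r+1}\sum_{l>r/2}\binom{2l-1}{r-1}E_{2l}\,Z_\mu(h[2l-r]x).
\end{split}
\end{equation}
We also use $[h[m],h'[n]]=m\la h,h'\ra\delta_{m+n,0}$ and $[L[m],h[n]]=-nh[m+n]$.

Harmonic polynomials of degree $N$ are spanned by the powers $\la a,\cdot\ra^N$ with $\la a,a\ra=0$. So we may assume that $p=\la a,\cdot\ra^N$ for such an $a\neq0$, and we write $\theta=\theta_p$. As $\dim\h\geq3$, there is $b\in\h$ with $\la a,b\ra=0$ and $\la b,b\ra=1$.

Let $A_i$ be the span of the vectors $a[-r_1]\cdots a[-r_N]\one$ with all $r_j\geq1$ and $\sum r_j=N+i$. Thus $A_0$ is spanned by $w_0=a[-1]^N\one$. Put $A=\bigoplus A_i$, and let $B$ be the Heisenberg algebra generated by $b$. We regard elements of $A$ and $B$ as polynomials in the commuting operators $a[-r]$, $b[-r]$, so that they can be multiplied. Let $X$ be the $Vir$-module generated by $AB$. All its weights are at least $N$.

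The operators $a[r]$, $r\geq0$, annihilate $AB$. Hence for $y\in A$, $w\in B$ and $n\geq1$,
\begin{equation}\label{leib}
L[n](yw)=(L[n]y)w+y(L[n]w).
\end{equation}
By (\ref{heis}) we also have
\begin{equation}\label{aug}
Z(yw)=0\quad(y\in A_i,\ i>0),\qquad Z(w_0w)=\sum_\mu\la a,\mu\ra^NZ_\mu(w).
\end{equation}
In particular $Z(w_0)=\theta$. Applying (\ref{heis}) to $b$, as in [DMN, Section 3], shows that $Z_\mu(b[-2]^{2s}b[-3]^{2t}\one)$ is a non-zero multiple of $E_4^sE_6^tZ_\mu(\one)$, with a constant independent of $\mu$. Therefore
\begin{equation}\label{mod}
\cm\theta\subset Z(w_0B).
\end{equation}

Let $U=\bigoplus_{i\geq0}U_i$ be the enveloping algebra of the Lie algebra spanned by the $L[n]$, $n\geq1$, graded so that $U_i$ lowers weights by $i$. For $u\in U_i$ and $y\in A_i$ define a scalar $\{u,y\}$ by $uy=\{u,y\}w_0$.

\begin{lem}\label{perfect}
For $i\leq N$ the pairing $\{\ ,\ \}:U_i\times A_i\to\C$ is perfect.
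\end{lem}

\begin{proof}
Both spaces have dimension equal to the number of partitions of $i$. On $A$, the operator $L[n]$ acts as the derivation sending $a[-r]$ to $ra[n-r]$ if $r>n$, and to 0 otherwise. Let $0\ne y\in A_i$ with $i>0$, and let $r\geq2$ be maximal such that $a[-r]$ occurs in $y$. Then $L[r-1]y$ is $ra[-1]$ times the partial derivative of $y$ with respect to $a[-r]$, which is not zero. By induction on $i$ we get $U_iy\neq0$.
\end{proof}

For a graded subspace $J=\bigoplus J_k$ of $\cg$ put
$$\Gamma_k(J)=\bigoplus_{i\geq0}\Hom(U_i,J_{k-i}).$$
For $x\in V_{[k]}$ let $\tZ(x)\in\Gamma_k(\cg)$ be the map $u\mapsto Z(ux)$.

\begin{lem}\label{step1}
If $k\leq2N$, then $\Gamma_k(\cm\theta)\subset\tZ(X_{[k]})$.
\end{lem}

\begin{proof}
Let $I=Z(w_0B)$. By (\ref{mod}) it suffices to show that $\Gamma_k(I)\subset\tZ(X_{[k]})$. Since $I_l=0$ for $l<N$, only the summands of $\Gamma_k(I)$ with $i\leq k-N\leq N$ can be non-zero.

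Take $y\in A_i$, $w\in B_{[k-N-i]}$ and $u\in U_j$. Expand $u(yw)$ using (\ref{leib}). By (\ref{aug}), only the terms in which $y$ is lowered to $A_0$ have non-zero trace. Hence $Z(u(yw))$ always lies in $I$. It vanishes if $j<i$, and it equals $\{u,y\}Z(w_0w)$ if $j=i$. By Lemma \ref{perfect}, these components with $j=i$ span $\Hom(U_i,I_{k-i})$. The result follows by descending induction on $i$.
\end{proof}

\begin{lem}\label{step2}
Let $J$ be the $\partial$-module generated by $\theta$. If $k\leq2N$, then $\Gamma_k(J)\subset\tZ(X_{[k]})$.
\end{lem}

\begin{proof}
Put $J^s=\sum_{j\leq s}\cm\,\partial^j\theta$, so that $J^{s+1}=J^s+\partial J^s$ and $J=\bigcup J^s$. We prove the assertion for $J^s$ and all $k\le 2N$ by induction on $s$. The case $s=0$ is Lemma \ref{step1}.

For $u\in U$, the Virasoro relations give
\begin{equation}\label{pbw}
\begin{split}
uL[-1]&\in L[-1]u+L[0]U+U,\\
uL[-2]&\in L[-2]u+L[-1]U+L[0]U+U.
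\end{split}
\end{equation}
Let $\phi\in\Gamma_{k-2}(J^s)$, and choose $x\in X_{[k-2]}$ with $\tZ(x)=\phi$. By (\ref{vir}) and (\ref{pbw}),
$$\tZ(L[-2]x)-\partial\circ\phi\in\Gamma_k(J^s).$$
So $\partial\circ\phi\in\tZ(X_{[k]})$ by the induction hypothesis. These elements together with $\Gamma_k(J^s)$ span $\Gamma_k(J^{s+1})$.
\end{proof}

We next observe that $X$ is a completely reducible $Vir$-module. By the Kac determinant formula [KR], the Verma module $M(c,n)$ is irreducible for $c>1$ and $n>0$. If $X_{[n]}$ is the lowest weight space of $X$ and $M(c,n)'$ is the contragredient module, the composite of the natural maps
$$M(c,n)\otimes X_{[n]}\to X\to M(c,n)'\otimes X_{[n]}$$
is therefore an isomorphism. So the submodule generated by $X_{[n]}$ splits off, and we may repeat the argument with the complement.

Let $K$ be the sum of the kernels of $\tZ$ on the spaces $X_{[k]}$. It is stable under $U$ by definition, and under $L[-1]$ and $L[-2]$ by (\ref{vir}) and (\ref{pbw}). So $K$ is a submodule, and $X=K\oplus K'$ for some submodule $K'$.

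Now let $f\in J_k$ with $k\leq2N$. By Lemma \ref{step2} there is $v\in K'$ of weight $k$ such that $Z(v)=f$ and $Z(uv)=0$ for all $u\in U_i$, $i>0$. For $n\geq1$ we then have $L[n]v\in K\cap K'=0$. Thus $v\in\cp_k$, and Proposition \ref{p4} is proved. Note for later use that $v$ lies in $X$.

\section{$\partial$-ideals containing a non-cusp form}

A {\em $\partial$-ideal} is an ideal of $\cm$ stable under $\partial$.

\begin{lem}\label{ideal}
Let $f\in\cm_n$ have non-zero constant term, and let $I$ be the $\partial$-ideal generated by $f$. Then $\cm_l\subset I$ for all $l\geq2n-6$.
\end{lem}

\begin{proof}
Write $\cm=\C[Q,R]$, where $Q$ and $R$ are the Eisenstein series of weights 4 and 6 with constant term 1. Then $\partial Q=-R/3$ and $\partial R=-Q^2/2$. Up to scalars, the irreducible homogeneous elements of $\cm$ are $Q$, $R$ and $Q^3-\lambda R^2$ with $\lambda\neq0$. Since $\partial(Q^3-\lambda R^2)=(\lambda-1)Q^2R$, the only one which divides its own derivative is $\Delta$.

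If $r,s$ are coprime forms of positive weights $d,d'$, then the Hilbert series of $\cm/(r,s)$ is
$$\frac{(1-T^d)(1-T^{d'})}{(1-T^4)(1-T^6)},$$
a polynomial of degree $d+d'-10$. Hence
\begin{equation}\label{ci}
\cm_l\subset(r,s)\quad\mbox{for } l>d+d'-10.
\end{equation}

We may assume that $n>0$. Put $f_0=f$. As long as $f_i$ is not constant, write $f_i=r_if_{i+1}$, where $r_i$ is the product of the distinct irreducible factors of $f_i$. Let $d_i$ be the weight of $r_i$, so that $4\leq d_i\leq d_0$. As $\Delta$ does not divide $f$, we have $\partial f_i=s_if_{i+1}$ with $s_i$ of weight $d_i+2$ and coprime to $r_i$. We claim that for $i\geq1$,
\begin{equation}\label{claim}
f_i\cm_l\subset I\quad\mbox{for all } l\geq l_i:=2(d_0+\cdots+d_{i-1})-6.
\end{equation}

For $i=1$ this follows from $f_1(r_0,s_0)\subset I$ and (\ref{ci}). Assume (\ref{claim}) for some $i$ with $f_i$ not constant, and let $l\geq l_i$. For $u\in\cm_l$ we have $u\,\partial f_i=\partial(uf_i)-f_i\,\partial u\in I$. So $I$ contains
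$$f_{i+1}(s_i\cm_l+r_i\cm_{l+2}).$$
Since $l\geq2d_0-6>d_i-10$, this space is $f_{i+1}\cm_{l+d_i+2}$ by (\ref{ci}). As $l_i+d_i+2\leq l_{i+1}$, the claim follows for $i+1$.

Eventually $f_i$ is constant, and then $l_i=2n-6$.
\end{proof}

\begin{coro}\label{window}
In the situation of Proposition \ref{p4}, suppose that $\theta_p$ is non-zero of order $m$. Then $\cg_k(m)\subset Z(\cp_k)$ whenever
$$2N+c/2-12m-6\leq k\leq2N.$$
\end{coro}

\begin{proof}
We have $\theta_p=\eta^{24m-c}f$, where $f$ has weight $n=N+c/2-12m$ and non-zero constant term. Since $\partial\eta=0$, the $\partial$-module generated by $\theta_p$ is $\eta^{24m-c}I$, with $I$ as in Lemma \ref{ideal}. The lower bound on $k$ says that $k+c/2-12m\geq2n-6$. Now apply Proposition \ref{p4}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We begin with the VOA $V_\Lambda$ of the Leech lattice $\Lambda$. Here $\h=\C\otimes\Lambda$, the only charge of $V_0$ and $V_1$ is 0, and the non-zero charges of $V_2$ are the minimal vectors, each with multiplicity 1.

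In the usual coordinates [CS], the minimal vectors multiplied by $\sqrt8$ have the shapes $(\pm4^2,0^{22})$, $(\pm2^8,0^{16})$ and $(\mp3,\pm1^{23})$. Of the 759 octads, 77 contain both of the first two positions and 352 contain exactly one. So, up to signs and order, the first two coordinates $(x_1,x_2)$ are distributed as follows when they are not both zero:
$$\begin{array}{c|cccccc}
(x_1,x_2)&(4,4)&(4,0)&(2,2)&(2,0)&(3,1)&(1,1)\\ \hline
\mbox{number}&4&176&9856&45056&8192&90112
\end{array}$$
All sign patterns occur equally often. Take $a$ isotropic with $\la a,x\ra=x_1+ix_2$, and let $N=4s$. For $p=\la a,\cdot\ra^N$, the coefficient of $q$ in $\theta_p$ is
\begin{equation}\label{leech}
\begin{split}
&4(-1024)^s+176\cdot256^s+9856(-64)^s+45056\cdot16^s\\
&\qquad+8192\operatorname{Re}(28+96i)^s+90112(-4)^s.
\end{split}
\end{equation}
This vanishes for $s=1,2$, as it must, and equals $-9909043200$ for $s=3$. For $s\geq4$ the absolute values of the last five terms add up to less than half that of the first. Indeed, the ratio is bounded by
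$$44\cdot4^{-s}+2464\cdot16^{-s}+11264\cdot64^{-s}+2048(100/1024)^s+22528\cdot256^{-s},$$
which decreases with $s$ and is less than $0.4$ at $s=4$.

Thus $\theta_p$ has order 2 for $N=12,16,20,\dots$. Corollary \ref{window} applies for $2N-18\leq k\leq2N$, and these intervals cover all $k\geq6$. Since $\cs_k=0$ for $k<12$, we obtain
\begin{equation}\label{leechall}
\cs_k=\cg_k(2)\subset Z(\cp_k(V_\Lambda))\quad\mbox{for all }k>0.
\end{equation}

We now pass to $\mm=V_\Lambda^+\oplus(V_\Lambda^T)^+$, using the notation of [FLM]. Let $t$ be the involution of $V_\Lambda$ which lifts $-1$, and let $M(1)\subset V_\Lambda$ be the Heisenberg algebra. Fix $f\in\cs_k$. By the last remark of Section 2, we have $f=Z_{V_\Lambda}(v)$ for a highest weight vector $v$ in a module $X$ as constructed there. The conformal vector lies in $M(1)$, so $X\subset M(1)$.

The complex orthogonal group $O(\h)$ acts on $M(1)$ by automorphisms. For each $z\in\C^*$ it has an element $\sigma_z$ which multiplies $a$ by $z$ and fixes $b$. Then $\sigma_z$ acts on $X$ as the scalar $z^N$. Replace $v$ by $\frac12(v+tv)$. This does not change $Z_{V_\Lambda}(v)$, and now $v$ is a highest weight vector in $M(1)^+\subset\mm$ with $\sigma_zv=z^Nv$.

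The involution $t$ interchanges $M(1)\otimes e^\lambda$ and $M(1)\otimes e^{-\lambda}$, so
\begin{equation}\label{orb}
\begin{split}
Z_{\mm}(v)={}&\tfrac12Z_{V_\Lambda}(v)+\tfrac12\tr|_{M(1)}\,o(v)\,t\,q^{L(0)-1}\\
&+\tr|_{(V_\Lambda^T)^+}\,o(v)\,q^{L(0)-1}.
\end{split}
\end{equation}
As a module for $M(1)^+$, the space $(V_\Lambda^T)^+$ is a sum of copies of the odd part of the twisted Fock space. The group $O(\h)$ acts on the untwisted and twisted Fock spaces, commuting with $t$ and compatibly with the vertex operators. Hence the last two terms of (\ref{orb}) are $O(\h)$-invariant linear functions of $v\in M(1)^+$. Since $\sigma_zv=z^Nv$ and $N>0$, both vanish.

Thus $Z_{\mm}(2v)=f$. Averaging $2v$ over $\M$ leaves the trace unchanged and gives an $\M$-invariant highest weight vector. The opposite inclusion was noted in Section 1, so Theorem \ref{t1} is proved.

\section{Trace functions of small order}

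The functions $\theta_p$ receive no contribution from vectors of charge 0. To reach the corresponding Fourier coefficients we need a second supply of highest weight vectors.

\begin{lem}\label{small}
Let $H$ be the Heisenberg VOA of rank 3. Let $n\geq1$, and let $k\geq4n$ be even. There is $v\in\cp_k(H)$ such that $o(v)$ vanishes on $H_i$ for $i<n$ and has non-zero trace on $H_n$.
\end{lem}

\begin{proof}
Let $h_1,h_2,h_3$ be an orthonormal basis of $H_1$. Regard $H$ as the polynomial ring in the $h_j(-r)$, $r\geq1$, so that it is graded by degree as well as by weight. Give $H$ the non-degenerate bilinear form with $(\one,\one)=1$ for which $h(r)$ is adjoint to $h(-r)$. Distinct monomials are orthogonal, and $\cp_k(H)$ is the orthogonal complement in $H_k$ of
$$D=\sum_{r\geq1}L(-r)H.$$

The zero mode of a monomial of degree $d$ is a sum of normally ordered products of $d$ Heisenberg modes, and $h(0)=0$ on $H$. So it vanishes on $H_i$ if $d>2i$. Define $\xi\in H_k$ by $(\xi,v)=\tr|_{H_n}o(v)$. Then $\xi$ has degree at most $2n$. Let $H^{<2n}$ be the space of polynomials of degree less than $2n$. It suffices to prove that
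\begin{equation}\label{notin}
\xi\notin D+H^{<2n},
\end{equation}
for then any $v\in H_k$ orthogonal to $D+H^{<2n}$ but not to $\xi$ has the required properties.

We first compute the component $\xi'$ of $\xi$ of degree $2n$. Let $v=\prod_{j=1}^{2n}u_j(-r_j)\one$ with $u_j\in H_1$. On $H_n$, only the terms of $o(v)$ with $n$ factors $u_j(1)$ and $n$ factors $u_j(-1)$ survive. In these terms $u_j(1)$ has coefficient $(-1)^{r_j-1}r_j$, and $u_j(-1)$ has coefficient $\delta_{r_j,1}$. Hence
$$\tr|_{H_n}o(v)=\sum\prod_{\{i,j\}}\la u_i,u_j\ra\left(\delta_{r_i,1}(-1)^{r_j-1}r_j+\delta_{r_j,1}(-1)^{r_i-1}r_i\right),$$
where the sum is over all partitions of $\{1,\dots,2n\}$ into pairs. Let $x(z)$ be the vector with coordinates $x_j(z)=\sum_{r\geq1}h_j(-r)z^{r-1}$. By Wick's rule the last formula says that
\begin{equation}\label{top}
n!\,\xi'=\mbox{the coefficient of $z^{k-2n}$ in }\la x(0),x(-z)\ra^n.
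\end{equation}

Next we determine $\gr D$, the span of the components of top degree of the elements of $D$. Put $\omega_r=L(-r)\one$ for $r\geq2$, so that $\sum\omega_rz^{r-2}=\frac12\la x(z),x(z)\ra$. Let $\mathfrak q$ be the ideal generated by the $\omega_r$. The operator $L(-1)$ preserves degrees. For $r\geq2$ and $w$ homogeneous in degree, $L(-r)w$ is $\omega_rw$ plus terms of lower degree. So $\gr D$ contains $\mathfrak q+L(-1)H$. We claim that
\begin{equation}\label{gr}
\gr D=\mathfrak q+L(-1)H,
\end{equation}
and prove this by comparing codimensions in each weight.

As a unitary $Vir$-module of central charge 3, $H$ is the sum of the vacuum module and Verma modules of positive weight. So $H/D$ has Hilbert series
\begin{equation}\label{hilb}
q+\prod_{r\geq1}(1-q^r)^{-2}.
\end{equation}

In a suitable basis $\alpha,\beta,\gamma$ of $H_1$ we have
$$\omega_r=\sum_{i+j=r,\ i,j\geq1}\big(\alpha(-i)\beta(-j)+\gamma(-i)\gamma(-j)\big).$$
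Give $\alpha(-i)$, $\beta(-i)$, $\gamma(-i)$ the costs $(i+\frac12)^2$, $(i-\frac12)^2$, $i^2$ respectively, and extend additively to monomials. The unique cheapest monomial is $\gamma(-j)^2$ in $\omega_{2j}$, and $\alpha(-j)\beta(-j-1)$ in $\omega_{2j+1}$. These monomials are pairwise coprime, so the $\omega_r$ form a regular sequence. (This is also a special case of Musta\c t\u a's results on jet schemes [Mu].) Thus $H/\mathfrak q$ has Hilbert series $(1-q)^{-1}\prod_{r\geq1}(1-q^r)^{-2}$.

The operators $L(0)$ and $L(\pm1)$ are derivations of $H$ which preserve $\mathfrak q$. So $H/\mathfrak q$ is an $sl_2$-module with non-negative weights. It follows that $L(-1)$ is injective on its part of positive weight, since otherwise there would be a finite-dimensional submodule containing a negative weight. Hence $H/(\mathfrak q+L(-1)H)$ also has the Hilbert series (\ref{hilb}), and (\ref{gr}) follows.

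Finally let $\kappa(s)=(\cos s,\sin s,i)$, and let $\epsilon_s:H\to\C$ be the ring homomorphism which sends $x(z)$ to $\kappa(s+z)$. It kills $\mathfrak q$ because $\kappa$ is isotropic, and $\epsilon_s(L(-1)w)=\frac{d}{ds}\epsilon_s(w)$. By (\ref{gr}), the functional $\int_0^{2\pi}\epsilon_s\,ds$ kills $\gr D$. On the other hand, by (\ref{top}), $n!\,\epsilon_s(\xi')$ is the coefficient of $z^{k-2n}$ in $(\cos z-1)^n$. This is independent of $s$. It is non-zero because $(\cosh z-1)^n$ has positive coefficients in all even degrees $\geq2n$. So $\xi'\notin\gr D$, which proves (\ref{notin}).
\end{proof}

\begin{coro}\label{uncharged}
Let $V$ be holomorphic of Lie rank at least 3, and let $n\geq1$ be such that $\h$ acts trivially on $V_0,\dots,V_n$. Then for each even $k\geq4n$, the space $Z(\cp_k)$ contains a form of order $n$.
\end{coro}

\begin{proof}
Let $H\subset V$ be generated by a non-degenerate 3-dimensional subspace of $\h$, and take $v$ as in Lemma \ref{small}. The operators $L(r)$, $r\geq0$, of $V$ and of $H$ agree on $H$, so $v\in\cp_k(V)$. As an $H$-module, $V^0=H\otimes C$, where $C$ is graded by the non-negative integers and $C_0=\C\one$. For $j\leq n$ we have $V_j=V_j^0$, and hence
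$$\tr|_{V_j}o(v)=\sum_{i\leq j}\dim C_{j-i}\;\tr|_{H_i}o(v).$$
This vanishes for $j<n$ and is non-zero for $j=n$.
\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

In Theorems \ref{t2} and \ref{t3}(a) we may assume that $k$ is even, as otherwise $\cg_k(1)=0$. By (\ref{upper}), we need only show that $\cg_k(1)\subset Z(\cp_k)$.

We use the following result of Mason [M, Theorem 1]: $V$ contains a lattice theory $V_L$ with Cartan subalgebra $\h$, where $L\subset\h$ is a positive-definite even lattice of rank $\dim\h$. Hence all charges lie in the Euclidean space $E=\mathbb R\otimes L$, and every element of $L$ occurs as a charge.

\begin{proof}[Proof of Theorem \ref{t2}]
By [DM2], either $V\cong V_\Lambda$ or $V_1$ is semisimple, and for $c=8,16$ the algebra $V_1$ has type $E_8$, $E_8^2$ or $D_{16}$. For $c=24$, Schellekens' list [Sc], [EMS] shows that a non-zero $V_1$ has rank at least 4, and that if it is simple then it has type $A_6$, $A_{24}$, $B_{12}$, $C_4$ or $D_{24}$.

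For $V_\Lambda$ we have $\cg_k(2)\subset Z(\cp_k)$ by (\ref{leechall}). Corollary \ref{uncharged} gives a form of order 1 for each even $k\geq4$, and $\cg_2(1)=\cm_2=0$. This settles that case.

Now let $V_1$ be semisimple. For isotropic $a$ and $p=\la a,\cdot\ra^N$, the form $\theta_p$ has order 1 if and only if
\begin{equation}\label{roots}
\sum_\alpha\la a,\alpha\ra^N\neq0,
\end{equation}
where $\alpha$ runs over the roots of $V_1$. In that case Corollary \ref{window} gives the theorem for $2N-6\leq k\leq2N$, and for $2N-14\leq k\leq2N$ if $c=8$. So it is enough to satisfy (\ref{roots}) for all $N=4s$ with $s\geq1$, or only for even $s$ if $c=8$.

If $V_1$ is not simple, take $a=x+iy$, where $x,y\in E$ are unit vectors in two different simple ideals. The sum in (\ref{roots}) is then $\sum\la x,\alpha\ra^N+\sum\la y,\alpha\ra^N>0$.

If $V_1$ is simple, we use the standard coordinates for its root system. Take $a=e_1+ie_2-e_3-ie_4$ in type $A_l$, and $a=e_1+ie_2$ otherwise. Up to a non-zero scale factor, the sum is as follows:
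$$\begin{array}{c|l}
A_l\ (l=6,24)&8(-4)^s+4\cdot16^s+8(l-3)\\
B_{12}&4(-4)^s+84\\
C_4&4(-4)^s+4\cdot16^s+16\\
D_l\ (l=16,24)&4(-4)^s+8(l-2)\\
E_8&4(-4)^s+48+128(-4)^{-s}
\end{array}$$
The entries for $A_l$ and $C_4$ are positive. Those for $B_{12}$ and $D_l$ are non-zero because $84$, $112$ and $176$ are not powers of 4. The last entry is positive for even $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(a)]
We first note an interpolation property. Let $S\subset E$ be a finite set of unit vectors, no two of them proportional. For $\nu\in S$ put
$$p_\nu(x)=\int\la\nu+iy,x\ra^N\,dy,$$
where $dy$ is the invariant probability measure on the unit sphere of $\nu^\perp\subset E$. Then $p_\nu$ is harmonic of degree $N$, and $p_\nu(\nu)=1$. If $x\in S$ and $x\neq\nu$, then $|\la\nu+iy,x\ra|\leq1$, with equality only when $x$ lies in the span of $\nu$ and $y$. As $\dim E\geq3$, such $y$ form a set of measure zero, so $p_\nu(x)\to0$ as $N\to\infty$. Hence for all large $N$ the matrix $(p_\nu(x))_{\nu,x\in S}$ is invertible, and harmonic polynomials of degree $N$ take arbitrary values on $S$.

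For a line $\ell\subset E$ containing a non-zero charge, let $m(\ell)$ be the least $n$ such that $V_n$ has a non-zero charge on $\ell$. There are infinitely many such lines and each $V_n$ is finite-dimensional, so $m(\ell)$ is unbounded. Choose $\ell_0$ with $m_0=m(\ell_0)$ minimal, and $\ell_1$ with $m_1=m(\ell_1)\geq c/24$. Let $S$ consist of one unit vector on each line $\ell$ with $m(\ell)\leq m_1$.

Let $k$ be large and even, and let $N$ be whichever of $k/2$ and $k/2+1$ is even. Then $2N-2\leq k\leq2N$. For $j=0,1$ choose a harmonic polynomial $p_j$ of degree $N$ which is 1 at the element of $S$ on $\ell_j$ and 0 on the rest of $S$. Since $N$ is even, $p_j$ is positive at every non-zero point of $\ell_j$. So $\theta_{p_j}$ has order $m_j$. We now have three sources of elements of $Z(\cp_k)$.

(i) Since $c/2-12m_1\leq0$, Corollary \ref{window} applied to $p_1$ gives all of $\cg_k(m_1)$.

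(ii) Proposition \ref{p4} gives $\cm_{k-N}\theta_{p_0}$. This space contains a form of each order from $m_0$ to $m_1-1$ as soon as $\dim\cm_{k-N}\geq m_1-m_0$.

(iii) Corollary \ref{uncharged} gives a form of each order from 1 to $m_0-1$ as soon as $k\geq4m_0$.

Together these span $\cg_k(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(b)]
The space $V_{[k]}$ is spanned by tensors $v_1\otimes\cdots\otimes v_n$ of homogeneous vectors, and the trace of such a tensor is $\prod Z(v_j)$. This vanishes if some $v_j$ has odd weight. Otherwise at least $n-k/2$ of the $v_j$ are multiples of $\one$, and each of these contributes a multiple of $E_4/\eta^8$. So if $k<2n$, every form in $Z(V_{[k]})$ vanishes at $\tau=e^{2\pi i/3}$.

If $k>0$ and $k\equiv-4n\pmod{12}$, then $\eta^{2k}=\eta^{-c}\Delta^{(4n+k)/12}$ lies in $\cg_k(1)$ and has no zeros in the upper half plane. So it is not in $Z(V_{[k]})$. As forms of different weights are linearly independent, it is not in $Z(V)$ either.
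\end{proof}

\section{Proof of Theorem \ref{t5}}

We compute three Fourier coefficients of $Z(v,g)$ for an arbitrary $g\in\M$. As a module for $\M\times Vir$, the Moonshine module is the orthogonal sum of the vacuum module and the spaces $\cp_n\otimes M(24,n)$, $n\geq2$. The $\M$-modules $\cp_2$, $\cp_3$, $\cp_4$ are irreducible, of dimensions $196883$, $21296876$ and $842609326$ [CN]. Let $\chi_n$ be the character of $\cp_n$.

Put $v_m=v(m+11)$, so that $o(v)=v_0$ and
\begin{equation}\label{comm}
[L(j),v_m]=(11j-m)v_{j+m}.
\end{equation}
By (\ref{comm}), the matrix coefficients of $o(v)$ between descendants of two highest weight vectors $w,w'$ are universal multiples of $(w',o(v)w)$. In particular, the vacuum module does not contribute to the trace.

Let $n\in\{2,3,4\}$. Since $v$ is $\M$-invariant, Schur's lemma gives a scalar $\lambda_n$ with $(w',o(v)w)=\lambda_n(w',w)$ for $w,w'\in\cp_n$. The contribution of $\cp_n\otimes M(24,n)$ to $Z(v,g)$ is then
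$$\lambda_n\chi_n(g)\,q^{n-1}\big(1+F_1(n)q+F_2(n)q^2+\cdots\big),$$
where the series in parentheses is the usual Virasoro block on the torus.

From (\ref{comm}) we get $F_1(n)=1+66/n$, so $F_1(2)=34$ and $F_1(3)=23$. Let $w\in\cp_2$ with $(w,w)=1$. In the basis $L(-1)^2w$, $L(-2)w$, the forms $(x,y)$ and $(x,o(v)y)$ have the matrices
$$G=\begin{pmatrix}40&12\\12&20\end{pmatrix},\qquad
\lambda_2G'=\lambda_2\begin{pmatrix}19840&3444\\3444&548\end{pmatrix}.$$
Hence $F_2(2)=\tr(G^{-1}G')=21004/41$.

Comparison with $Z(v)=\Delta=q-24q^2+252q^3+\cdots$ now shows that $\lambda_n\chi_n(1)$ equals $1$, $-58$, $44022/41$ for $n=2,3,4$ respectively. With $\rho_n=\chi_n(g)/\chi_n(1)$, we obtain
\begin{equation}\label{three}
\begin{split}
Z(v,g)={}&\rho_2q+(34\rho_2-58\rho_3)q^2\\
&+\Big(\frac{21004}{41}\rho_2-1334\rho_3+\frac{44022}{41}\rho_4\Big)q^3+\cdots.
\end{split}
\end{equation}

Let $g$ be an involution. Then $Z(v,g)$ is modular of weight 12 on $\Gamma_0(2)$ with trivial character, by [DM1, Theorem 6.1]. The cusp forms of this type are spanned by $\Delta(\tau)$ and $\Delta(2\tau)$. So in any such cusp form the coefficient of $q^3$ is 252 times the coefficient of $q$.

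The values $(\chi_2(g),\chi_3(g),\chi_4(g))$ are $(4371,91884,1139374)$ for the class $2A$ and $(275,-2324,12974)$ for the class $2B$ [CN]. By (\ref{three}), the ratio of the coefficients of $q^3$ and $q$ lies between 318 and 319 in the first case, and between 628 and 629 in the second. So $Z(v,g)$ is not a cusp form, and Theorem \ref{t5} is proved.

\begin{thebibliography}{DMN}

\bibitem[CN]{CN} J. H. Conway and S. P. Norton, Monstrous Moonshine, {\em Bull. London Math. Soc.} {\bf 11} (1979), 308--339.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, {\em Sphere Packings, Lattices and Groups}, Springer, 1988.

\bibitem[DDF]{DDF} E. Del Giudice, P. Di Vecchia and S. Fubini, General properties of the dual resonance model, {\em Ann. Physics} {\bf 70} (1972), 378--398.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine, {\em Comm. Math. Phys.} {\bf 214} (2000), 1--56.

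\bibitem[DM1]{DM1} C. Dong and G. Mason, Monstrous Moonshine of higher weight, {\em Acta Math.} {\bf 185} (2000), 101--121; arXiv:math/9803116.

\bibitem[DM2]{DM2} C. Dong and G. Mason, Holomorphic vertex operator algebras of small central charge, {\em Pacific J. Math.} {\bf 213} (2004), 253--266.

\bibitem[DMN]{DMN} C. Dong, G. Mason and K. Nagatomo, Quasi-modular forms and trace functions associated to free boson and lattice vertex operator algebras, {\em Int. Math. Res. Not.} (2001), 409--427; arXiv:math/0004132.

\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N. R. Scheithauer, Construction and classification of holomorphic vertex operator algebras, {\em J. Reine Angew. Math.} {\bf 759} (2020), 61--99.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[H1]{H1} K. L. Hurley, Highest-weight vectors of the moonshine module with non-zero graded trace, {\em J. Algebra} {\bf 261} (2003).

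\bibitem[H2]{H2} K. L. Hurley, The space of graded traces for holomorphic VOAs of small central charge, arXiv:math/0606282.

\bibitem[KR]{KR} V. G. Kac and A. K. Raina, {\em Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem[M]{M} G. Mason, Lattice subalgebras of strongly regular vertex operator algebras, in {\em Conformal Field Theory, Automorphic Forms and Related Topics}, Springer, 2014; arXiv:1110.0544.

\bibitem[Mu]{Mu} M. Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities, {\em Invent. Math.} {\bf 145} (2001), 397--424.

\bibitem[Sc]{Sc} A. N. Schellekens, Meromorphic $c=24$ conformal field theories, {\em Comm. Math. Phys.} {\bf 153} (1993), 159--185.

\bibitem[W]{W} J.-L. Waldspurger, Engendrement par des s\'eries th\^eta de certains espaces de formes modulaires, {\em Invent. Math.} {\bf 50} (1979), 135--168.

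\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
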